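# Sharp Wasserstein-$p$ rates in the central limit theorem for strongly mixing random vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Wasserstein-$p$ error in the central limit theorem for $\alpha$-mixing random vectors, for every real $p\ge1$. The bound covers random fields on $\mathbb Z^d$ and sequences that are mixing in Rosenblatt's sense. It gives the rate $N^{-1/2}$ when $\int_0^1\alpha^{-1}(u)^{d(p+1)}Q(u)^{p+2}\,du<\infty$, where $Q$ is a common upper quantile function. Under polynomial mixing we determine the optimal exponent of $N$ and give matching stationary examples. This improves the Wasserstein bounds of Liu and Austern already for scalar fields. We also extend Rio's Wasserstein–Zolotarev inequality to every order and dimension.

## 1. Introduction

### 1.1 Setting

Fix a real $p\ge1$ and let $\mathcal W_p$ denote the Wasserstein distance on $\mathbb R^m$. Let $X_i$ be centered random vectors in $\mathbb R^m$. For $\sigma$-fields put
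$$\alpha(\mathcal A,\mathcal B)=\sup_{A\in\mathcal A,\,B\in\mathcal B}|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|.$$
We consider two settings. Neither requires stationarity.

**(F) Fields.** The index set is $T\subset\mathbb Z^d$ with $|T|=N$. The coefficient $\alpha(\ell)$ is the supremum of $\alpha(\sigma(X_i:i\in U),\sigma(X_i:i\in U'))$ over $U,U'\subset T$ at maximum-norm distance at least $\ell$ with $|U|\le K$. Here $K=\lceil p\rceil+1$ if $m=1$, and $K=\lfloor p\rfloor+2$ if $m\ge2$. For $m=1$ these are exactly the coefficients of [1].

**(S) Sequences.** Here $d=1$, $T=\{1,\dots,N\}$, and
$$\alpha(\ell)=\sup_k\alpha\big(\sigma(X_i:i\le k),\sigma(X_i:i\ge k+\ell)\big)$$
is Rosenblatt's coefficient of $(X_i)_{i\ge1}$. In the proofs we take $K=\lfloor p\rfloor+2$.

In both settings write
$$S_N=\sum_{i\in T}X_i,\qquad \Sigma_N=\operatorname{Cov}S_N,\qquad \mathcal D_N=\mathcal W_p\big(\Sigma_N^{-1/2}S_N,\mathcal N(0,I)\big).$$

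### 1.2 Previous results

For independent summands with $p+2$ moments, the rate $N^{-1/2}$ is due to Rio [2] and Bobkov [3] for $m=1$, and to Bonis [4] for vectors and $p\ge2$.

Liu and Austern [1] treat (F) with $m=1$, $\Sigma_N\ge cN$ and $\sup_i\|X_i\|_r<\infty$. For $r>p+2$, under a summability condition on $\alpha$, their main Wasserstein bound is
$$\mathcal D_N\le CN^{-1/2}\Big(1+\sum_{1\le\ell\le N^{1/d}}\ell^{d(p+1)-\omega}\alpha(\ell)^{1-(p+2)/r}\Big)^{1/p},\qquad \omega=p+1-\lceil p\rceil.\tag{1}$$
Suppose $\alpha(\ell)=O(\ell^{-da})$. For integer $p\ge2$ and $r\ge p+2$, they also obtain polynomial rates when $a>\frac{(p+1)r}{2(r-p-1)}$.

For stationary sequences in (S), the rate $N^{-1/2}$ is known for $p=1$, by Pène [5] for bounded vectors and by Dedecker and Rio [6] for unbounded scalars. Dedecker, Merlevède and Rio [7] prove it for $p=2$ and bounded scalars with $\sum\ell^2\alpha(\ell)<\infty$, and give slower rates under slower mixing. Hafouta and Leppänen [8] obtain it for $p=2$ and scalars under $\phi$- and $\psi$-mixing.

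For dependent vectors and $p\ge2$, Fang and Koike [9] obtain $N^{-1/2}\log N$ for bounded locally dependent summands. Zhang and Xie [10] obtain $N^{-1/4}$ for finite-range dependent sequences and geometrically ergodic chains, and $N^{-1/2}$ when $p=1$. Their later paper [11] treats $p\ge2$ for martingale differences with a Markovian structure.

### 1.3 New results

Let $Q:[0,1)\to[0,\infty]$ be nonincreasing and right-continuous, with $\mathbb P(|X_i|>Q(u))\le u$ for all $i,u$. Set $\alpha(0)=1$ and define
$$\alpha^{-1}(u)=\#\{\ell\ge0:\alpha(\ell)>u\},\qquad R_N(u)=\big(\alpha^{-1}(u)^d\wedge N\big)Q(u),$$
$$\Lambda_N=\int QR_N\,(R_N\wedge\sqrt N)+\Big(\int QR_N^{p-1}(R_N\wedge\sqrt N)^2\Big)^{1/p}.$$
Integrals without limits are over $u\in(0,1)$. We assume $Q\in L^{2\vee p}$, since otherwise $\Lambda_N=\infty$.

**Theorem 1.** In setting (F), if $\Sigma_N\succeq NI$, then
$$\mathcal W_p(S_N,\mathcal N(0,\Sigma_N))\le C\Lambda_N,$$
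where $C$ depends only on $p,m,d$.

The case $\Sigma_N\succeq cNI$ follows by rescaling.

**Theorem 2.** In setting (S), suppose that $\Sigma_n-\Sigma_{n-1}$ converges to a positive definite matrix. Then $\mathcal W_p(S_N,\mathcal N(0,\Sigma_N))\le C\Lambda_N$, with $C$ independent of $N$.

For a stationary sequence with summable covariances, the limit is the usual long-run covariance. Both theorems give $\mathcal D_N=O(N^{-1/2}\Lambda_N)$. In particular,
$$\int_0^1\alpha^{-1}(u)^{d(p+1)}Q(u)^{p+2}\,du<\infty\quad\Longrightarrow\quad\mathcal D_N=O(N^{-1/2}).\tag{2}$$

**Theorem 3.** Let $r\in(2\vee p,\infty]$ and $a>0$. Put
$$s=\frac{a+1}{1+a/r},\qquad \beta=\min\Big\{\frac12,\ \frac{s-2}{2p},\ a\Big(\frac1p-\frac1r\Big)-\frac12\Big\}.$$
Assume $s>2$, which is the classical condition $a>r/(r-2)$ for the central limit theorem.

1. In Theorem 1 or 2, suppose that $\|X_i\|_r\le C_0$ and $\alpha(\ell)\le C_0\ell^{-da}$. Then $\mathcal D_N=O(N^{-\beta})$, with an extra factor $(\log N)^{1/p}$ if $s\in\{p,p+2\}$.
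2. The exponent is optimal. Some stationary scalar field satisfies these hypotheses and has $\mathcal D_N\ge cN^{-\beta}(\log N)^{-C}$ on all large cubes. For $d=1$ it satisfies them in both settings.

For $k=\lceil p\rceil-1$, the Zolotarev distance $\zeta_p(\mu,\mu')$ is the supremum of $\mu(f)-\mu'(f)$ over $f$ with $|D^kf(x)-D^kf(y)|\le|x-y|^{p-k}$.

**Theorem 4.** For every $p\ge1$ and all laws on $\mathbb R^m$ with finite $p$-th moments, $\mathcal W_p^p\le C(p,m)\,\zeta_p$.

These results go beyond the earlier ones as follows.

* **Theorem 1 gives (1) with $\omega$ replaced by $1$, also for vectors.** Take $Q(u)=C_0u^{-1/r}$ and use $\int QR_N^2\le(\int QR_N)^{1-1/p}(\int QR_N^{p+1})^{1/p}$. The first factor is bounded under the summability condition of [1].
* **The rates under slow mixing improve by powers of $N$.** For $p\ge2$, convergence needs only $r>p$ and $a>\frac{pr}{2(r-p)}$. For bounded variables and $p=3$, [1] requires $a>2$ and gives $N^{-1/6}$ at $a=5/2$. Theorem 3 requires $a>3/2$ and gives $N^{-1/4}$ at $a=5/2$.
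* **The rate $N^{-1/2}$ holds in new settings.** To my knowledge, (2) is the first such result for general $\alpha$-mixing vectors with $p>1$. It is also the first for general Rosenblatt-mixing scalars with $p>2$, or with $p=2$ and unbounded summands.
* **Theorem 4 holds for all $p$ and $m$.** For $p>1$ it was known when $m=1$ (Rio [2]) and when $p=2$ (Bołbotowski and Bouchitté [12]).

The logarithms in Theorem 3 are not claimed to be optimal.

### 1.4 Method and tools

We build a smooth Kantorovich potential whose local scale of smoothness is controlled in $L^p$ by $\mathcal W_p$ itself. Its gradient splits into bounded pieces, one for each scale. A local expansion bounds each piece, and the result is a self-bounding inequality for $\mathcal W_p$.

The potential uses Lasry–Lions envelopes and a Whitney-type partition. The expansion uses telescoping and Taylor's formula as in [1], the centered moments of Statulevičius and Heinrich, and Rio's quantile truncation [13]. Self-bounding arguments for $p=1,2$ appear in [14, 15].

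We quote three standard facts.

* **Kantorovich duality** [16, Theorem 5.10]. $\mathcal W_p^p(\mu,\mu')$ is the supremum of $\mu(u)-\mu'(v)$ over bounded continuous $u,v$ with $u(x)-v(y)\le|x-y|^p$.
* **Rio's covariance inequality** [13, Theorem 1.1]. With $Q_\eta(u)=\inf\{x\ge0:\mathbb P(|\eta|>x)\le u\}$,
$$|\operatorname{Cov}(\eta,\eta')|\le4\int_0^{\alpha(\sigma(\eta),\sigma(\eta'))}Q_\eta Q_{\eta'}.\tag{3}$$
* **Stein's bound** [17, Lemma 2.4]. If $\Xi>0$ and a bounded function $y$ solves $\Xi y'(x)-xy(x)=h(x)$ on $\mathbb R$, then $\Xi\|y'\|_\infty\le2\|h\|_\infty$.

Unless stated otherwise, constants depend only on $p,m,d$ and the order of differentiation.

## 2. A smooth Kantorovich potential

**Lemma 5.** Let $\mu,\mu'$ have finite $p$-th moments, put $\mathcal W=\mathcal W_p(\mu,\mu')$, and let $\rho_0>0$. There are a bounded smooth $f$ and a bounded $2^{p+1}$-Lipschitz function $\rho\ge\rho_0$ such that:

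(a) $|D^kf|\le C\rho^{p-k}$ for every $k\ge1$.

(b) $\mathcal W^p\le\mu(f)-\mu'(f)+2\rho_0^p$.

(c) $\|\rho\|_{L^p(\mu')}\le C(\mathcal W+\rho_0)$.

(d) For every $\sigma>0$ there is a smooth $\chi_\sigma:\mathbb R^m\to[0,1]$ with $|D^k\chi_\sigma|\le C\sigma^{-k}$, equal to $1$ on $\{\rho\le2\sigma/3\}$ and to $0$ on $\{\rho>4\sigma/3\}$.

We write $\psi_\sigma=\chi_{2\sigma}-\chi_\sigma$. It is nonnegative and supported in $\{2\sigma/3\le\rho\le8\sigma/3\}$.

*Proof.* Choose a Kantorovich pair within $\rho_0^p$ of the supremum and add $\rho_0^p$ to $v$. This gives bounded continuous $u,v$ with
$$v(z)-u(y)\ge\rho_0^p-|y-z|^p,\qquad \mathcal W^p\le\mu(u)-\mu'(v)+2\rho_0^p.$$
Define the bounded functions
$$\bar u(x)=\max_y\{u(y)-2^p|x-y|^p\}\ge u(x),\qquad \bar v(x)=\min_z\{v(z)+2^p|x-z|^p\}\le v(x).$$
Let $y,z$ be optimizers at $x$. Since $|y-z|^p\le2^{p-1}(|x-y|^p+|x-z|^p)$,
$$\bar v(x)-\bar u(x)\ge\rho_0^p+2^{p-1}\big(|x-y|^p+|x-z|^p\big).$$
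Put $\rho=(\bar v-\bar u)^{1/p}$. Then $\rho\ge\rho_0$, and both optimizers lie within $\rho(x)$ of $x$.

Using $z$ as a competitor at $x'$ gives
$$\bar v(x')-\bar v(x)\le p2^p\big(\rho(x)+|x-x'|\big)^{p-1}|x-x'|,$$
and the same holds for $-\bar u$. So $\bar u,\bar v$ are locally Lipschitz, with gradients bounded almost everywhere by $p2^p\rho^{p-1}$. The chain rule gives $|\nabla\rho|\le2^{p+1}$.

Let $\kappa=1/(4p3^p)$, so that $2^{p+1}\kappa\le1/3$. Let $\varphi_\sigma$ be a fixed smooth probability density, rescaled to be supported in the ball of radius $\kappa\sigma$. Then $\chi_\sigma=\mathbf 1_{\{\rho\le\sigma\}}*\varphi_\sigma$ satisfies (d).

The functions $\psi_\sigma$, $\sigma\in2^{\mathbb Z}$, form a finite partition of unity with bounded overlap. Set
$$f_0=\tfrac12(\bar u+\bar v),\qquad f=\sum_{\sigma\in2^{\mathbb Z}}\psi_\sigma\cdot(f_0*\varphi_\sigma).$$
Suppose $x\in\operatorname{supp}\psi_\sigma$ and $|x'-x|\le\kappa\sigma$. Then $\sigma\le\frac32\rho(x)$ and $\rho(x')\le\frac32\rho(x)$. Therefore
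$$|f_0(x')-f_0(x)|\le p3^p\kappa\,\rho(x)^p=\rho(x)^p/4.\tag{4}$$

Fix $x$ and write $f-f_0(x)=\sum_\sigma\psi_\sigma\cdot\big((f_0-f_0(x))*\varphi_\sigma\big)$. Only $\sigma\asymp\rho(x)$ contribute near $x$, so Leibniz's rule and (4) give (a).

By (4), $|f-f_0|\le\rho^p/4$. Hence $u\le f\le v-\rho^p/4$, and
$$\mathcal W^p+\tfrac14\mu'(\rho^p)\le\mu(f)-\mu'(f)+2\rho_0^p.$$
This gives (b). For an optimal coupling $(X,X')$ of $\mu,\mu'$, part (a) and Young's inequality give
$$\mu(f)-\mu'(f)\le C\,\mathbb E\big[|X-X'|(\rho(X')+|X-X'|)^{p-1}\big]\le\tfrac18\mu'(\rho^p)+C\mathcal W^p.$$
The last two displays give (c). ∎

*Proof of Theorem 4.* For $p=1$, the function $f$ is $C$-Lipschitz. For $p>1$, let $k=\lceil p\rceil-1\ge1$.

If $|x-y|\le2^{-p-2}\rho(x)$, then (a) at order $k+1$ gives
$$|D^kf(x)-D^kf(y)|\le C\rho(x)^{p-k-1}|x-y|\le C|x-y|^{p-k}.$$
Otherwise $\rho(x),\rho(y)\le C|x-y|$, and (a) at order $k$ gives the same bound. Thus (b) yields $\mathcal W^p\le C\zeta_p+2\rho_0^p$. Let $\rho_0\to0$. ∎

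## 3. A local expansion

Let $K\ge2$. Let $Y_0=\xi$ be a centered real variable and let $Y_1,\dots,Y_n$ be random vectors in $\mathbb R^m$. Assume $\mathbb P(|Y_j|>Q(u))\le u$ for $0\le j\le n$, with $Q\in L^2$ nonincreasing and right-continuous.

Let $0=\ell_0=\ell_1\le\dots\le\ell_n$ be integers such that
$$\alpha\big(\sigma(Y_i:i\in J),\sigma(Y_i:i\ge j')\big)\le\alpha(\ell_{j'}-\ell_j)\tag{5}$$
whenever $j<j'$, $J\subset\{0,\dots,j\}$ and $|J|\le K$. Put
$$\bar\alpha_j=\alpha(\lceil\ell_j/K\rceil),\qquad\nu(u)=\#\{1\le j\le n:\bar\alpha_j>u\}\ge1,\qquad R=\nu Q,\qquad V=\sum_{j=1}^nY_j.$$

**Lemma 6.** Let $\sigma>0$ and let $g\in C^K(\mathbb R^m)$ satisfy $\|D^kg\|_\infty\le A\sigma^{-k}$ for $0\le k\le K$. Put $B_k=\sigma^k|\mathbb ED^kg(V)|$ for $1\le k<K$, and $B_K=A$. Then, with $C=C(K,m)$,
$$\big|\mathbb E[\xi g(V)]-\mathbb E[\xi V]\cdot\mathbb E\nabla g(V)\big|\le CB_1\int Q\,\frac R\sigma\Big(1\wedge\frac R\sigma\Big)+C\sum_{k=2}^KB_k\int Q\Big(1\wedge\frac R\sigma\Big)^k.$$

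*Proof.* By scaling, take $\sigma=1$. By (3),
$$|\mathbb E[\xi V]|\le C\sum_{j\ge1}\int_0^{\bar\alpha_j}Q^2=C\int QR.$$
Also $|\mathbb E[\xi g(V)]|\le A\int Q$. This proves the lemma if $R>1$ on $[0,1)$.

**Step 1: truncation.** Otherwise let $u_0=\min\{u:R(u)\le1\}$, which exists by right-continuity. Put
$$M=Q(u_0),\qquad b=\nu(u_0),\qquad\theta=\int_0^{u_0}Q.$$
Then
$$bM\le1,\qquad Mu_0\le\theta\le\int Q(1\wedge R)^K,\qquad \bar\alpha_j>u_0\iff j\le b.\tag{6}$$

For $0\le j\le b$ let $Y_j'=Y_j\mathbf 1_{\{|Y_j|\le M\}}$, and write $\xi'=Y_0'$. We have $\mathbb E|Y_j-Y_j'|^q\le\int_0^{u_0}Q^q$ for $q=1,2$. The quantile functions of the truncated variables are at most $\bar Q=Q\wedge M$. With $\bar\nu=\nu\wedge b$, we have $\bar\nu\bar Q\le1\wedge R$.

Define
$$V_j=\sum_{i=j}^bY_i'+\sum_{i>b}Y_i\quad(1\le j\le b+1),\qquad\Delta_jh=h(V_j)-h(V_{j+1})\quad(1\le j\le b).$$
Then $\mathbb E|V-V_1|\le b\theta$.

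**Step 2: expansion.** For real random variables define the bracket
$$\langle\eta_0,\dots,\eta_q\rangle=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}\prod_{I\in\mathcal P}\mathbb E\prod_{i\in I}\eta_i,$$
where $\mathcal P$ runs over the partitions of $\{0,\dots,q\}$ into intervals. Let $\boldsymbol\eta$ be a possibly empty list. Separating the partitions whose last block is a singleton gives
$$\langle\boldsymbol\eta,\eta H\rangle=\langle\boldsymbol\eta,\eta,H\rangle+\langle\boldsymbol\eta,\eta\rangle\,\mathbb EH.$$
In particular, $\langle\boldsymbol\eta,\eta,H\rangle=0$ when $H$ is constant.

Take $H=h(V_{j+1})$ with $0\le j\le b$. Telescope towards $V_{b+1}$ in the first term and towards $V_1$ in the second:
$$\begin{aligned}\langle\boldsymbol\eta,\eta\,h(V_{j+1})\rangle={}&\langle\boldsymbol\eta,\eta\rangle\,\mathbb Eh(V_1)+\langle\boldsymbol\eta,\eta,h(V_{b+1})\rangle\\&+\sum_{j<j'\le b}\langle\boldsymbol\eta,\eta,\Delta_{j'}h\rangle-\sum_{1\le j'\le j}\langle\boldsymbol\eta,\eta\rangle\langle\Delta_{j'}h\rangle.\end{aligned}\tag{7}$$
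If $h$ is a partial derivative of $g$ of order $k<K$, Taylor's formula gives
$$\Delta_{j'}h=\sum_{1\le|\gamma|<K-k}\frac{(Y'_{j'})^\gamma}{\gamma!}\,\partial^\gamma h(V_{j'+1})+\mathrm{rem},\qquad|\mathrm{rem}|\le CA|Y'_{j'}|^{K-k}.\tag{8}$$
The remainder is a function of $(Y_i)_{i\ge j'}$.

Start from $\mathbb E[\xi'g(V_1)]=\langle\xi'g(V_1)\rangle$. Apply (7) with $j=0$ and insert (8). Each Taylor monomial produces a last bracket of the form on the left of (7), with a higher derivative of $g$. Repeat the operation on that bracket. After at most $K$ rounds, only three kinds of terms remain:

* *Main terms* of degree $k<K$. These are products of brackets times $\mathbb E\partial^\gamma g(V_1)$, where $|\gamma|=k$.
* *Tail terms* of degree $k<K$. Their last entry is $\partial^\gamma g(V_{b+1})$, where $|\gamma|=k$. They vanish if $b=n$.
* *Remainder terms*, of degree $K$. Their last entry is a Taylor remainder.

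A term of degree $k$ is specified by one of boundedly many patterns of choices and by at most $k$ summation indices in $\{1,\dots,b\}$. Its numerical coefficient has modulus at most one. Every term has at most $K+1$ bracket entries in total.

**Step 3: estimating the terms.** Give $\xi'$ position $0$, an entry arising from $\Delta_j$ position $j$, and a tail entry position $b+1$. Positions increase within each bracket. Call two adjacent entries of one bracket, at positions $j<j'$, a *link* of length $\ell_{j'}-\ell_j$.

Consider any term other than $\langle\xi'\rangle\mathbb Eg(V_1)$, and let $j_*$ be its largest position. In (7), each new position is either linked to the preceding position or is no larger than it. By induction, $\ell_{j_*}$ is at most the total length of the links. There are between $1$ and $K$ links, so some link has length at least $\lceil\ell_{j_*}/K\rceil$.

In the bracket containing this link, pair the partitions that differ only by a cut at the link. Expand the other brackets. The product of brackets becomes a signed sum of boundedly many products. Each consists of one covariance across the link and some expectations. The left argument of the covariance depends on at most $K$ of the $Y_i$. By (5), the mixing coefficient between the two arguments is at most $\bar\alpha_{j_*}$.

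By a union bound, a product of entries of total degree $q$ in $Y_0',\dots,Y_b'$ has quantile function at most $\bar Q(u/(K+1))^q$. There is an extra factor $CA$ if it contains a tail or remainder entry. Since $\bar Q$ is nonincreasing, Chebyshev's integral inequality gives
$$\int_0^x\bar Q^q\int_0^1\bar Q^{q'}\le\int_0^x\bar Q^{q+q'}\qquad(0\le x\le1).$$
Hence, by (3), the product of brackets in a term of degree $k$ has modulus at most
$$C\int_0^{\bar\alpha_{j_*}}\bar Q^{k+1},$$
multiplied by $A$ for tail and remainder terms.

For main and remainder terms, at most $\bar\nu(u)^k$ choices of indices satisfy $\bar\alpha_{j_*}>u$. Summing the last bound therefore gives at most $C\int\bar Q(1\wedge R)^k$. For tail terms $\bar\alpha_{j_*}\le u_0$, so by (6) those of degree $k$ total at most $CAb^kM^{k+1}u_0\le CA\theta$. We conclude that
$$\mathbb E[\xi'g(V_1)]=\sum_{|\gamma|<K}c_\gamma\,\mathbb E\partial^\gamma g(V_1)+O\Big(A\int Q(1\wedge R)^K\Big),\tag{9}$$
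where
$$|c_\gamma|\le C\int\bar Q(1\wedge R)^{|\gamma|}\le CM.$$
The construction shows that $c_0=\mathbb E\xi'$ and $(c_\gamma)_{|\gamma|=1}=\sum_{j=1}^b\operatorname{Cov}(\xi',Y_j')$.

**Step 4: removing the truncation.** We have $|c_0|\le\theta$. Replacing the left side of (9) by $\mathbb E[\xi g(V)]$ costs at most $A\theta+CAMb\theta\le CA\theta$. Replacing $V_1$ by $V$ on the right also costs at most $CAMb\theta\le CA\theta$. These errors are admissible by (6), and the terms with $|\gamma|\ge2$ have the stated bounds.

It remains to compare the first-order coefficient with $\mathbb E[\xi V]$. For $1\le j\le b$,
$$|\xi Y_j-\xi'Y_j'|\le|\xi-\xi'|^2+|Y_j-Y_j'|^2,\qquad|\mathbb E\xi'|\,|\mathbb EY_j'|\le\theta M\le\int_0^{u_0}Q^2.$$
For $j>b$ we use (3). Together these give
$$\Big|\mathbb E[\xi V]-\sum_{j=1}^b\operatorname{Cov}(\xi',Y_j')\Big|\le C\sum_{j\ge1}\int_0^{u_0\wedge\bar\alpha_j}Q^2=C\int_0^{u_0}QR\le C\int QR(1\wedge R).$$
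Multiplying by $B_1$ completes the proof. ∎

## 4. Proofs of Theorems 1 and 2

Put $\tilde Q=Q/\sqrt N$, $\tilde R=R_N/\sqrt N$, and
$$\varepsilon=N\int\tilde Q\tilde R(1\wedge\tilde R),\qquad\delta=N\int\tilde Q\tilde R^{p-1}(1\wedge\tilde R)^2,\qquad e=\varepsilon+\delta^{1/p}=\frac{\Lambda_N}{\sqrt N}.$$

For $t\in[0,1]$ let $W_t=N^{-1/2}\sum_{i\in T}\lambda_i(t)X_i$, where
$$\lambda_i(t)=1-t\quad\text{in (F)},\qquad\lambda_i(t)=1\wedge\big(N(1-t)-i+1\big)_+\quad\text{in (S)}.$$
Thus $W_0=S_N/\sqrt N$ and $W_1=0$. Also $\sum_i|\lambda_i'(t)|=N$ for all but finitely many $t$.

Suppose $\lambda_i'(t)\ne0$. Let $\xi$ be a coordinate of $X_i/\sqrt N$. List the summands of $W_t$ with nonzero weight as $Y_1,Y_2,\dots$, by increasing distance $\ell_j$ of their sites from $i$.

Condition (5) holds in (F) by the triangle inequality. It holds in (S) because all the listed sites are at most $i$. Moreover, $\bar\alpha_j>u$ forces $\ell_j\le K(\alpha^{-1}(u)-1)$, so
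$$\nu(u)\le(2K\alpha^{-1}(u))^d\wedge N.$$
Hence Lemma 6 applies with $V=W_t$ and with $\tilde Q,\tilde R$ in place of $Q,R$, up to constants.

### 4.1 The self-bounding inequality

We first assume $K>p+1$. This covers every case except scalar fields with integer $p$, which are treated in §4.3.

**Proposition 7.** Let a symmetric matrix $\Xi$ and a number $w>0$ satisfy, for all $t\in[0,1]$,
$$\Gamma_t:=\Xi-\operatorname{Cov}W_t\succeq\tfrac t2I,\qquad\mathcal W_p\big(W_t,\mathcal N(0,\operatorname{Cov}W_t)\big)\le w.$$
Let $G_t\sim\mathcal N(0,\Gamma_t)$ be independent of the $X_i$. Then
$$\mathcal W_p\big(W_0+G_0,\mathcal N(0,\Xi)\big)\le w/2+Ce.$$

*Proof.* Couple $W_t$ with $Z_t\sim\mathcal N(0,\operatorname{Cov}W_t)$ so that $\|W_t-Z_t\|_p\le w$, with the pair independent of $G_t$. Then $Z_t+G_t\sim\mathcal N(0,\Xi)$.

Apply Lemma 5 to $\mu=\mathcal L(W_0+G_0)$ and $\mu'=\mathcal N(0,\Xi)$, with $\rho_0=w/8$. Since $\mathcal W_p(\mu,\mu')\le w$ and $\rho$ is Lipschitz, part (c) gives
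$$\big\|\rho\big(Z_t+\vartheta(W_t-Z_t)+G_t\big)\big\|_p\le Cw\qquad(0\le\vartheta,t\le1).\tag{10}$$

Write $P_tg(x)=\mathbb Eg(x+G_t)$ and $\Phi(t)=\mathbb Ef(W_t+G_t)$. We will show that
$$\Phi(0)-\Phi(1)\le C(ew^{p-1}+e^p).\tag{11}$$
By Lemma 5(b), this gives $\mathcal W_p(\mu,\mu')\le w/4+Ce^{1/p}w^{1-1/p}+Ce$. Young's inequality then proves the proposition.

All derivatives of $f$ are bounded. Differentiating the weights and the Gaussian covariance gives $\Phi'(t)=\sum_{c=1}^m\mathcal E_t^c(\partial_cf)$, where
$$\mathcal E_t^c(g)=\sum_i\frac{\lambda_i'(t)}{\sqrt N}\Big(\mathbb E[X_{i,c}P_tg(W_t)]-\mathbb E[X_{i,c}W_t]\cdot\mathbb E\nabla P_tg(W_t)\Big).$$

Suppose that
$$\|D^kP_tg\|_\infty\le C\sigma^{p-1-k}\quad(0\le k\le K),\qquad\sigma^k|\mathbb ED^kP_tg(W_t)|\le B\quad(1\le k<K).\tag{12}$$
Since $\frac x\sigma(1\wedge\frac x\sigma)\le(\sigma^{-1}+\sigma^{-2})\,x(1\wedge x)$, Lemma 6 gives
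$$|\mathcal E_t^c(g)|\le CB\varepsilon(\sigma^{-1}+\sigma^{-2})+C\Psi(\sigma),\qquad\Psi(\sigma)=\sigma^{p-1}N\int\tilde Q\Big(1\wedge\frac{\tilde R}\sigma\Big)^K.\tag{13}$$

Set $\tau=w\vee\sqrt t$ and use the finite decomposition
$$\partial_cf=\chi_\tau\partial_cf+\sum_{n\ge0}\psi_{2^n\tau}\,\partial_cf.\tag{14}$$

*The pieces $g=\psi_\sigma\partial_cf$.* Lemma 5 gives $|D^kg|\le C\sigma^{p-1-k}\mathbf 1_{\{\rho\ge2\sigma/3\}}$. By (10) and Markov's inequality, (12) holds with
$$B=C\sigma^{p-1}(w/\sigma)^p=Cw^p/\sigma.$$

*The piece $g=\chi_\tau\partial_cf$ when $t\le w^2$.* On its support, $w/8\le\rho\le4w/3$. Thus $\|D^kg\|_\infty\le Cw^{p-1-k}$, and (12) holds with $\sigma=\tau=w$ and $B=Cw^p/\tau$.

*The same piece when $t>w^2$.* Now $\tau=\sqrt t\le1$ and $|g|\le C(\rho\wedge\tau)^{p-1}$. Differentiating the Gaussian density and applying Hölder's inequality gives
$$|D^kP_tg(x)|\le Ct^{-k/2}\|g(x+G_t)\|_{p/(p-1)}.\tag{15}$$
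This proves the first part of (12) with $\sigma=\tau$.

Since $\Xi=\Gamma_1\succeq I/2$, the same argument for the density of $\mathcal N(0,\Xi)$ gives
$$|\mathbb ED^kP_tg(Z_t)|=|\mathbb ED^kg(Z_t+G_t)|\le C\|\rho\|_{L^p(\mu')}^{p-1}\le Cw^{p-1}.$$
Now integrate $D^{k+1}P_tg$ along the segment from $Z_t$ to $W_t$. By (15), Hölder's inequality and (10),
$$|\mathbb ED^kP_tg(W_t)|\le C\big(w^{p-1}+w^pt^{-(k+1)/2}\big).\tag{16}$$
Note that (16) uses only the bound $|g|\le C\rho^{p-1}$. It shows that (12) holds with $B=C(w^{p-1}\tau+w^p/\tau)$.

*Summation.* Add the bounds (13) over the pieces in (14). Since $w\le\tau$, and $\Psi$ varies by a bounded factor on each interval $[\sigma,2\sigma]$,
$$|\Phi'(t)|\le C\varepsilon\Big(\frac{w^{p-1}}\tau+\frac{w^p}{\tau^3}\Big)+C\int_\tau^\infty\Psi(\sigma)\frac{d\sigma}\sigma.$$
We have $\int_0^1\tau^{-1}dt\le2$ and $\int_0^1\tau^{-3}dt\le3/w$. Therefore
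$$\Phi(0)-\Phi(1)\le C\varepsilon w^{p-1}+C\int_w^\infty(1\wedge\sigma)^2\Psi(\sigma)\frac{d\sigma}\sigma.\tag{17}$$

Because $K>p+1$, splitting the integral at $\sigma=1$ and $\sigma=x$ gives
$$\int_0^\infty(1\wedge\sigma)^2\sigma^{p-2}\Big(1\wedge\frac x\sigma\Big)^Kd\sigma\le C\begin{cases}x^{p+1},&x\le1,\\x^{p-1},&x>1,\ p>1,\\x,&x>1,\ p=1.\end{cases}\tag{18}$$
So the last term of (17) is at most $C\delta$ if $p>1$, and at most $C\varepsilon$ if $p=1$. This proves (11). ∎

### 4.2 Closing the inequality

*Proof of Theorem 1 when $K>p+1$.* Take $\Xi=\Sigma_N/N$ and $w=\mathcal W_p(W_0,\mathcal N(0,\Xi))$. This distance is finite, and we may assume it is positive. Since $W_t=(1-t)W_0$ and $\Gamma_t=(2t-t^2)\Xi\succeq tI$, Proposition 7 applies with $G_0=0$. It gives $w\le w/2+Ce$, which is the claim. ∎

*Proof of Theorem 2.* Here constants may depend on the sequence and on $Q$. After a linear change of variables, $\Sigma_n-\Sigma_{n-1}\to I$. Hence there is $c_0\ge0$ with
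$$\Sigma_N-\Sigma_k\succeq\big(\tfrac12(N-k)-c_0\big)I\qquad(0\le k\le N).$$
Take $\Xi=(\Sigma_N+c_0I)/N$. If $N(1-t)=k-1+\vartheta$ with $\vartheta\in[0,1]$, then $\sqrt NW_t=(1-\vartheta)S_{k-1}+\vartheta S_k$. By convexity its covariance is at most $(1-\vartheta)\Sigma_{k-1}+\vartheta\Sigma_k$. Thus $\Gamma_t\succeq\frac t2I$.

Let $\omega_k=\mathcal W_p(S_k,\mathcal N(0,\Sigma_k))$ and $\omega_N^*=\max_{k\le N}\omega_k$. We have $\|\sqrt NW_t-S_{k-1}\|_p\le\|X_k\|_p\le C$. The same bound, with another constant, holds for a jointly Gaussian pair with the covariance of $(\sqrt NW_t,S_{k-1})$. So we may take $w=(\omega_N^*+C)/\sqrt N$.

Since $\|G_0\|_p\le C/\sqrt N$, Proposition 7 and the triangle inequality give
$$\omega_N\le\tfrac12\omega_N^*+C(1+\Lambda_N)\qquad\text{for every }N.$$
The sequence $\Lambda_N$ is nondecreasing and $\Lambda_1>0$. Taking maxima gives $\omega_N^*\le C\Lambda_N$. ∎

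### 4.3 Scalar fields with integer $p$

Now $m=1$ and $K=p+1$. Take $\Xi\ge1$ and $w$ as in the proof of Theorem 1. It suffices to prove (11), and we may assume $w\ge e$.

The inequality $K>p+1$ was used only in (18). That estimate remains true for $K=p+1$ when the integral is restricted to $\sigma\ge1$. This settles the case $w\ge1$.

If $w<1$, use (14) with $\tau=1$ for all $t$. The pieces $\psi_{2^n}f'$ are handled as before. For $g=\chi_1f'$, Lemma 5 gives $|g^{(k)}|\le C\rho^{p-1-k}\mathbf 1_{\{\rho\le4/3\}}$. In particular, $\|g^{(k)}\|_\infty\le C$ for $k\le p-1$. The contribution of $g$ to $\Phi(0)-\Phi(1)$ is
$$\frac1{\sqrt N}\sum_i\Big(\mathbb E[X_iH(W_0)]-\mathbb E[X_iW_0]\,\mathbb EH'(W_0)\Big),\qquad H(x)=\int_0^1P_tg\big((1-t)x\big)\,dt.\tag{19}$$

Placing at most one derivative on the Gaussian density shows that $\|H^{(k)}\|_\infty\le C$ for $k\le p$. Let $F'=g$. Integrating $\frac d{dt}P_tF((1-t)x)$ over $[0,1]$ gives
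$$xH(x)-\Xi H'(x)=F(x)-\mathbb EF(G_1).$$
Differentiating $p$ times,
$$\Xi H^{(p+1)}-xH^{(p)}=pH^{(p-1)}-g^{(p-1)}.$$
Stein's bound now gives $\|H^{(p+1)}\|_\infty\le C$. So Lemma 6 applies to $H$ with $\sigma=1$ and $A=C$.

For $k<K$ we have $B_k\le\int_0^1|\mathbb Eg^{(k)}(W_t+G_t)|\,dt$. For $t>w^2$ use (16). For $t\le w^2$, use $|g^{(k)}|\le Cw^{-k}\rho^{p-1}$ and (10). Together with $B_{p+1}=A$, this gives
$$B_1\le Cw^{p-1},\qquad B_k\le Cw^{p+1-k}\quad(2\le k\le p+1).$$

The bound $N\int\tilde Q(1\wedge\tilde R)^k\le e^{k-1}$ holds for $k=2$ and $k=p+1$ by the definition of $e$. By Hölder's inequality it holds for all $k$ in between. Hence (19) is at most
$$C\varepsilon w^{p-1}+C\sum_{k=2}^{p+1}e^{k-1}w^{p+1-k}\le Cew^{p-1}.$$
This proves (11) and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

Constants in this section may also depend on $a,r,C_0$.

### 5.1 Upper bound

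Take $Q(u)=C_0u^{-1/r}$. Then $R_N(u)\le C(u^{-1/a}\wedge N)u^{-1/r}$.

For $u\ge N^{-a}$ substitute $y=u^{-1/a-1/r}$. This variable ranges over $[1,y_N]$ with $y_N=N^{1+a/r}$, and $Q\,|du|=Cy^{-s}dy$. Integrating directly over $u<N^{-a}$, we obtain
$$\int QR_N(R_N\wedge\sqrt N)\le C\int_1^{y_N}y^{1-s}(y\wedge\sqrt N)\,dy+C\sqrt N\,y_N^{2-s},$$
$$\int QR_N^{p-1}(R_N\wedge\sqrt N)^2\le C\int_1^{y_N}y^{p-1-s}(y\wedge\sqrt N)^2dy+CNy_N^{p-s}.$$

The second right side has the following order.

| Range of $s$ | Order |
|---|---|
| $s>p+2$ | $1$ |
| $s=p+2$ | $\log N$ |
| $p<s<p+2$ | $N^{(p+2-s)/2}$ |
| $s=p$ | $N\log N$ |
| $s<p$ | $Ny_N^{p-s}=N^{p-a(1-p/r)}$ |

The first right side has order $1$, $\log N$ or $N^{(3-s)/2}$, according as $s>3$, $s=3$ or $2<s<3$. In every case it is at most a constant times the $p$-th root of the second. Taking $p$-th roots in the table and dividing by $\sqrt N$ proves part 1.

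### 5.2 Lower bound

If $\beta=1/2$, take independent symmetric signs. Their sum is integer-valued, so $\mathcal D_N\ge cN^{-1/2}$. We now construct one field that attains both of the other exponents.

**Construction.** For $k\ge1$ put $L_k=2^k$ and $v_k=L_k^d$. Take mutually independent variables indexed by $i,z\in\mathbb Z^d$: symmetric signs $\xi_i$, and symmetric $\eta_{k,z}\in\{0,\pm1\}$ with $\mathbb P(\eta_{k,z}\ne0)=v_k^{-1-a}$. With $\operatorname{sgn}0=0$, define
$$X_i^{(k)}=v_k^{a/r}\operatorname{sgn}\Big(\sum_{z\in i+[0,L_k)^d}\eta_{k,z}\Big),\qquad X_i=\xi_i+\sum_{k\ge1}k^{-2}X_i^{(k)}.$$
This field is stationary and symmetric. Since $\mathbb P(X_i^{(k)}\ne0)\le v_k^{-a}$, we have $\|X_i^{(k)}\|_r\le1$ and $\|X_i\|_r\le3$.

**Mixing.** If a family can be changed on an event of probability $q$ so that it becomes independent of a second family, then the mixing coefficient between the two families is at most $q$.

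Let $|U|\le K$. Deleting the layers with $L_k>\ell$ makes $(X_i)_{i\in U}$ independent of the variables at distance at least $\ell$ from $U$. It changes $(X_i)_{i\in U}$ with probability at most $K\sum_{L_k>\ell}v_k^{-a}\le C\ell^{-da}$.

For $d=1$, replace $\eta_{k,z}$ by $0$ for $\ell\le z<L_k$ in the definition of $(X_i)_{i\le0}$. This makes it independent of $(X_i)_{i\ge\ell}$, and changes it with probability at most $\sum_{L_k>\ell}L_k^{-a}\le C\ell^{-a}$. So the required decay holds in both settings.

**Variance.** Let $T=\{1,\dots,n\}^d$ and $N=n^d$. The variables $X_i^{(k)}$ and $X_j^{(k)}$ are independent when $\|i-j\|_\infty\ge L_k$. Since $s>2$,
$$\sum_j|\operatorname{Cov}(X_i^{(k)},X_j^{(k)})|\le2^dv_k^{1+2a/r-a}\le2^d.$$
Hence the covariances of the field are summable, and $N\le\Sigma_N\le CN$.

**A large value of the sum.** Put $y=v_k^{1+a/r}$, so that $v_k^{-1-a}=y^{-s}$. Suppose that $L_k\le n/2$ and $Ny^{-s}\le1$.

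At most $2^dN$ of the variables $\eta_{k,z}$ affect layer $k$ on $T$. At least $2^{-d}N$ of them satisfy $z-\{0,\dots,L_k-1\}^d\subset T$. With probability at least $cNy^{-s}$, one of the latter equals $1$ and all other relevant $\eta_{k,z}$ vanish. On this event, $\sum_{i\in T}X_i^{(k)}=y$.

The rest of $S_N$ is symmetric and independent of layer $k$. With $J=y/k^2$, it follows that $\mathbb P(S_N\ge J)\ge cNy^{-s}$. For $G\sim\mathcal N(0,\Sigma_N)$,
$$\begin{aligned}\mathcal W_p(S_N,G)&\ge\|(S_N-J/2)_+\|_p-\|(G-J/2)_+\|_p\\&\ge cJ(Ny^{-s})^{1/p}-C\sqrt N\exp(-cJ^2/N).\end{aligned}$$

Choose $k$ so that either $y\asymp\sqrt N(\log N)^3$, or $n/4<L_k\le n/2$. In the second case $y\asymp N^{1+a/r}$. Both choices are admissible for large $n$, because $s>2$.

In both cases $k\le C\log N$ and $J^2/N\ge c(\log N)^2$. The Gaussian term is therefore smaller than every power of $N$, and
$$\mathcal D_N\ge c(\log N)^{-2}N^{1/p-1/2}y^{1-s/p}.$$
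Up to powers of $\log N$, the first choice gives $N^{-(s-2)/(2p)}$ and the second gives $N^{1/2-a(1/p-1/r)}$. This proves part 2. ∎
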